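\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Non-existence of Fisher-KPP Transition Fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nolen, Roquejoffre, Ryzhik and Zlato\v s proved that a strong localized inhomogeneity in a Fisher-KPP equation rules out transition fronts and produces a bump-like entire solution. We give a short proof of this theorem. Its main step is a differential inequality for the integral of a concave function of the solution against the principal eigenfunction. The proof also shows that the bump is the only entire solution, without the assumption that the reaction is linear near zero. For weak inhomogeneities, the same approach gives their upper bound on front speeds under fewer hypotheses.
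\end{abstract}

\section{Introduction and main results}

\subsection*{Fisher-KPP fronts and localized inhomogeneities}

The homogeneous Fisher-KPP equation $u_t=u_{xx}+u(1-u)$ has a traveling front of every speed $c\ge2$ \cite{Fisher,KPP}. This note concerns the fate of such fronts when the medium is perturbed locally. We study
\begin{equation}\label{pde}
u_t=u_{xx}+f(x,u),\qquad x\in\R,
\end{equation}
under the hypotheses of \cite{NRRZ}. The reaction $f$ is Lipschitz on $\R\times[0,1]$, it vanishes at $u=0$ and $u=1$, and there are $K,\delta>0$ such that
\begin{equation}\label{kpp}
f(x,u)>0\quad\text{and}\quad a(x)u-Ku^{1+\delta}\le f(x,u)\le a(x)u\qquad\text{for }(x,u)\in\R\times(0,1).
\end{equation}
The function $a(x)=f_u(x,0)$, which is then continuous, satisfies
\begin{equation}\label{coef}
0<a_-\le a(x)\le a_+<\infty\qquad\text{and}\qquad\lim_{|x|\to\infty}a(x)=1.
\end{equation}

By an {\it entire solution} we mean a solution of \eqref{pde} on $\R^2$ with $0<u<1$. It is {\it bump-like} if $u(t,\cdot)\in L^1(\R)$ for every $t$. It is a {\it transition front} (see \cite{BH}) if $u(t,-\infty)=1$ and $u(t,+\infty)=0$ for every $t$, and
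\[
\sup_{t\in\R}\,\operatorname{diam}\{x \,|\, \eps\le u(t,x)\le1-\eps\}<\infty\qquad\text{for every }\eps\in(0,\tfrac12).
\]
The position of a front is $X(t)\equiv\max\{x\,|\,u(t,x)=1/2\}$. The front has {\it global mean speed} $c$ if $(X(t)-X(s))/(t-s)\to c$ as $t-s\to\infty$.

The strength of the inhomogeneity is measured by $\lambda\equiv\sup\sigma(L)$, where $L\equiv\partial_{xx}+a(x)$ acts on $L^2(\R)$. The essential spectrum of $L$ is $(-\infty,1]$. We will always have $\lambda>1$, so $\lambda$ is a simple isolated eigenvalue, and we let
\[
L\psi=\lambda\psi,\qquad 0<\psi\in L^2(\R),\qquad\|\psi\|_\infty=1.
\]

\subsection*{Strong inhomogeneities: no transition fronts}

Our main purpose is to prove the following form of the non-existence theorem \cite[Theorem 1.2]{NRRZ}.

\begin{theorem}\label{T1}
Assume \eqref{kpp}, \eqref{coef} and $\lambda>2$. Then \eqref{pde} has exactly one entire solution $u$ up to time shifts. After a suitable shift,
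\begin{equation}\label{bump}
u(t,x)\le e^{\lambda t}\psi(x)\ \text{ on }\R^2\qquad\text{and}\qquad
\lim_{t\to-\infty}\frac{u(t,x)}{e^{\lambda t}\psi(x)}=1\ \text{ uniformly in }x.
\end{equation}
In particular, every entire solution is bump-like and satisfies
\begin{equation}\label{decay}
u(t,x)\le C_c\,e^{-|x|+ct}\qquad\text{for }t\le0,\ x\in\R
\end{equation}
whenever $c<\lambda/\sqrt{\lambda-1}$, and there is no transition front. If $f(x,u)=a(x)u$ on $\R\times[0,\theta_0]$ for some $\theta_0>0$, then the solution in \eqref{bump} equals $e^{\lambda t}\psi(x)$ for $t\ll-1$.
\end{theorem}

{\it Remark.} In \cite{NRRZ} it is also assumed that $a\ge1$, and uniqueness is proved only for $f$ linear near $u=0$.

\subsection*{Weak inhomogeneities: the range of front speeds}

The threshold $\lambda=2$ is sharp by \cite[Theorem 1.3]{NRRZ}. For completeness we include that result, with a condensed version of its original proof.

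\begin{theorem}\label{T2}
Assume \eqref{kpp}, \eqref{coef} and $\lambda\in(1,2)$. Then \eqref{pde} has a bump-like solution. If also $a-1$ has compact support and
\begin{equation}\label{unif}
g(u)\equiv\inf_{x\in\R}f(x,u)>0\qquad\text{for }u\in(0,1),
\end{equation}
then for each $c\in(2,\lambda/\sqrt{\lambda-1})$ there is a transition front with $\sup_t|X(t)-ct|<\infty$.
\end{theorem}

Condition \eqref{unif} is not stated in \cite{NRRZ}, but a condition of this kind is implicit in the use made there of the stability of the state $1$. An example at the end of Section~\ref{S3} shows that it cannot be omitted. It is not needed in our other two theorems.

\begin{theorem}\label{T3}
Assume \eqref{kpp}, \eqref{coef} and $\lambda>1$. Then no transition front of \eqref{pde} has a global mean speed $c>\lambda/\sqrt{\lambda-1}$.
\end{theorem}

This was proved in \cite[Theorem 1.4]{NRRZ} by means of scattering theory and heat kernel asymptotics. There $f$ is the product of $a(x)$ and a function of $u$ that is linear near zero, $a-1$ is even, non-negative and compactly supported, and $L$ has only one eigenvalue above $1$.

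\subsection*{The method and earlier work}

Let us explain where the number $2$ enters our argument. For the linearized equation, $\int u\psi\,dx$ grows exactly like $e^{\lambda t}$. For \eqref{pde}, growth is lost wherever $u$ is not small, and we do not know in advance where that is. We therefore replace $u$ by a concave function of it, of the form $v-v^p/p$ with $v$ a truncated multiple of $u$. Concavity produces a positive gradient term. Far from the origin, a Hardy inequality with weight $\psi$ shows that this term outweighs the loss by a multiple of $\lambda-1-p$. A suitable $p>1$ exists precisely when $\lambda>2$. The remainder of the proof is linear.

The original proof rests on three nested pointwise estimates, obtained from spreading results, Gaussian lower bounds and Dirichlet eigenfunctions on long intervals. These are followed by a barrier argument on half-lines, by a result of H\'uska and Pol\'a\v cik \cite{HP} for uniqueness, and by a second pass that removes two simplifying assumptions. That scheme was later adapted to ignition-monostable media \cite{GLMW} and to lattices \cite{VZ}. We use none of these estimates. We do keep one idea from \cite{NRRZ}: decay faster than $e^{2t}$, measured against the weight $e^{-|x|}$, makes the data at $t=-\infty$ negligible.

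Testing against a principal eigenfunction goes back to Kaplan \cite{Kaplan}. Completion of squares and weighted Poincar\'e inequalities are familiar from the variational theory of front speeds \cite{BD,LMN}. Zlato\v s \cite{Z} used concave functions of solutions of the linearized equation, and the Riccati equation for logarithmic derivatives, to construct fronts in general media. Guo, Wang and Zhou \cite{GWZ} study entire solutions in homogeneous media by running the linear flow from $t=-\infty$, as we do in \eqref{sandwich} below. Liang, Xu, Zhou and Zhou \cite{LXZZ} prove an analog of Theorem~\ref{T3} in almost periodic media, using a weighted mass and a Liouville theorem for ancient solutions. We have not found the inequality \eqref{key} in the literature.

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S2}, \ref{S3} and \ref{S4}. Apart from the spectral facts above, we rely only on the maximum principle, parabolic regularity, and the Harnack inequality.

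\section{The case $\lambda>2$: The proof of Theorem~\ref{T1}}\label{S2}

We write $k\equiv\sqrt{\lambda-1}$ and $h\equiv\psi'/\psi$. Integrals without limits are over $x\in\R$, and $O(\cdot)$ refers to $t\to-\infty$. Constants $C$ may depend on $f$, $u$ and fixed parameters, but not on space or time. By parabolic regularity, $u_t,u_x,u_{xx}$ are bounded for any entire solution.

We first recall two standard facts, valid for all $\lambda>1$. The first is
\begin{equation}\label{psi}
\lim_{x\to\pm\infty}h(x)=\mp k,\qquad\text{so that}\qquad
C_\eps^{-1}e^{-(k+\eps)|x|}\le\psi(x)\le C_\eps e^{-(k-\eps)|x|}
\end{equation}
for each $\eps\in(0,k)$. Indeed, $h'=\lambda-a-h^2=k^2-h^2+o(1)$ as $x\to+\infty$. If $h\le-k-\eps$ at some large $x$, then $h$ blows up further to the right. If $h\ge-k+\eps$ at some large $x$, then eventually $h\ge k-\eps$ and $\psi$ is unbounded. Both are impossible, and the limit at $-\infty$ is symmetric.

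The second fact is that every entire solution satisfies
\begin{equation}\label{local}
u(t,\cdot)\to0\quad\text{locally uniformly as }t\to-\infty.
\end{equation}
This is the hair-trigger argument of \cite{AW} (see also \cite{GLMW}). Let $\omega\equiv\sqrt{a_-/2}$, and let $\chi(x)$ be $\cos\omega x$ for $|x|\le\pi/(2\omega)$ and zero elsewhere. For small $\eta>0$, the function $\eta\chi$ is a stationary subsolution. So the solution $P$ with $P(0,\cdot)=\eta\chi$ increases in time to a positive steady state. That state is bounded and concave, hence constant, hence equal to $1$. If \eqref{local} failed, the Harnack inequality would give a small $\eta>0$ and times $t_n\to-\infty$ with $u(t_n,\cdot)\ge\eta\chi$. Then $u(0,0)\ge P(-t_n,0)\to1$, a contradiction.

The theorem follows from two lemmas, which we prove afterwards.

\begin{lemma}\label{L1}
If $\lambda>2$, then every entire solution satisfies
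\begin{equation}\label{mass}
\int u(t,x)\psi(x)\,dx=O(e^{\mu t})\qquad\text{for all }\mu<\lambda.
\end{equation}
\end{lemma}

\begin{lemma}\label{L2}
Let $\lambda>1$. If an entire solution $u$ satisfies \eqref{mass} and
\begin{equation}\label{tail}
\int u(t,x)e^{-\rho|x|}\,dx=O(e^{\nu t})\qquad\text{for some }\rho>0\text{ and }\nu>1+\rho^2,
\end{equation}
then a time shift of $u$ satisfies \eqref{bump}.
\end{lemma}

\subsection*{Non-existence of fronts, and existence and uniqueness of the bump}

Let $\lambda>2$, so that $k>1$, and let $u$ be an entire solution. For $\beta\in(0,1/k)$ the function $\psi^{-\beta}e^{-|x|}$ decays exponentially. Then $u\le u^\beta$, H\"older's inequality and Lemma~\ref{L1} give
\[
\int ue^{-|x|}\,dx\le\int(u\psi)^\beta\,\psi^{-\beta}e^{-|x|}\,dx\le C\Big(\int u\psi\,dx\Big)^\beta=O(e^{\beta\mu t})
\]
for all $\mu<\lambda$. As $\lambda/k=k+1/k>2$, we can arrange that $\beta\mu>2$. This is \eqref{tail} with $\rho=1$, so a shift of $u$ satisfies \eqref{bump}. Thus $u$ is bump-like and is not a front. The bound \eqref{decay} follows because $\psi\le Ce^{-|x|}$ and $\lambda/k<\lambda$.

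For uniqueness, let $u_1$ and $u_2$ satisfy \eqref{bump} and let $\tau>0$. Then $u_1(t,\cdot)\le e^{\lambda t}\psi\le u_2(t+\tau,\cdot)$ for $t\ll-1$. By comparison, $u_1(t,\cdot)\le u_2(t+\tau,\cdot)$ for all $t$. Letting $\tau\to0$ gives $u_1\le u_2$, and by symmetry $u_1=u_2$.

Existence needs only $\lambda>1$. Let $u_n$ solve \eqref{pde} for $t>-n$ with $u_n(-n,\cdot)=e^{-\lambda n}\psi$. Then $u_n\le e^{\lambda t}\psi$, so $\partial_tu_n\ge Lu_n-Ke^{\delta\lambda t}u_n$, and therefore
\[
\exp\Big(-\frac{K}{\delta\lambda}e^{\delta\lambda t}\Big)e^{\lambda t}\psi\le u_n\le e^{\lambda t}\psi .
\]
A subsequence converges locally uniformly to a solution on $\R^2$ with the same bounds. By the strong maximum principle it takes values in $(0,1)$, and it satisfies \eqref{bump}. Finally, if $f$ is linear on $\R\times[0,\theta_0]$, then $e^{\lambda t}\psi$ solves \eqref{pde} for $t\ll-1$. Its continuation forward in time satisfies \eqref{bump}, so it is the solution just found.\hfill$\qed$

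\subsection*{The proof of Lemma~\ref{L1}}

Fix $p\in(1,\lambda-1)$ with $p\le1+\delta$. With $\theta\in(0,1)$ to be chosen, let
\[
v\equiv\min\{u/\theta,1\},\qquad G\equiv v-\frac{v^p}p,\qquad J(t)\equiv\int G\psi\,dx.
\]
Note that $u\le v\le\frac p{p-1}G$, so it suffices to show $J=O(e^{\mu t})$.

As a function of $u$, $G$ is $C^1$ with derivative $\theta^{-1}(1-v^{p-1})$. Since $u>0$, it follows that $G_x$ is bounded and locally Lipschitz in $x$. For each $t$ and almost every $x$ we then have
\[
G_t-G_{xx}=(p-1)v^{p-2}v_x^2+\theta^{-1}(1-v^{p-1})f(x,u).
\]
We bound the two terms on the right from below. Expanding $v^{p-2}(pv_x+hv)^2\ge0$ gives
\[
p^2v^{p-2}v_x^2\ge-2h\,(v^p)_x-h^2v^p .
\]
Next,
\[
\theta^{-1}(1-v^{p-1})f(x,u)\ge a(v-v^p)-K\theta^\delta v^p=aG-\frac{p-1}p\,av^p-K\theta^\delta v^p.
\]
This follows from \eqref{kpp} and $v^{1+\delta}\le v^p$ where $u<\theta$, and it is trivial where $v=1$. Altogether,
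\[
G_t\ge LG-\frac{p-1}{p^2}\Big[2h\,(v^p)_x+(h^2+pa)v^p\Big]-K\theta^\delta v^p .
\]
Multiply this by $\psi$ and integrate by parts, using $(h\psi)'=\psi''=(\lambda-a)\psi$. There are no boundary terms by \eqref{psi}, and we obtain
\begin{equation}\label{key}
J'\ge\lambda J+\int Wv^p\psi\,dx,\qquad
W\equiv\frac{p-1}{p^2}\Big[2\lambda-(2+p)a-h^2\Big]-K\theta^\delta .
\end{equation}

As $|x|\to\infty$, the last bracket tends to $2\lambda-2-p-k^2=\lambda-1-p>0$. We can thus fix $\theta$ so small that the bounded function $W$ is positive outside some interval $[-M,M]$. On that interval $v^p\le Cv^{p-1}G$, and $v\to0$ uniformly as $t\to-\infty$ by \eqref{local}. So for each $\mu<\lambda$ there is $t_\mu$ such that $J'\ge\mu J$ on $(-\infty,t_\mu]$. Hence $J(t)\le J(t_\mu)e^{\mu(t-t_\mu)}$ for $t\le t_\mu$.\hfill$\qed$

\subsection*{The proof of Lemma~\ref{L2}}

Let $\lambda'\equiv\sup(\sigma(L)\setminus\{\lambda\})\in[1,\lambda)$ and fix $\mu\in(\lambda',\lambda)$. Pick $\eps>0$ with $1+\eps<\mu$ and $1+\eps+\rho^2<\nu$. Since $(a-1-\eps)_+$ has compact support, we have $f(x,u)\le(1+\eps)u+C\psi u$. With $H_\tau(x)\equiv(4\pi\tau)^{-1/2}e^{-x^2/4\tau}$ and $u(t)\equiv u(t,\cdot)$, Duhamel's formula gives for $s<t\le0$
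\[
u(t)\le e^{(1+\eps)(t-s)}H_{t-s}*u(s)+C\int_0^{t-s}e^{(1+\eps)\tau}H_\tau*\big(\psi u(t-\tau)\big)\,d\tau.
\]
For $\tau\ge1$ we have $H_\tau(x-y)\le e^{\rho^2\tau+\rho|x|-\rho|y|}$. So by \eqref{tail}, the first term tends to zero pointwise as $s\to-\infty$. In the second term we use \eqref{mass} and Young's inequality, and find that
\begin{equation}\label{norms}
\|u(t)\|_2+\|u(t)\|_\infty\le Ce^{\mu t}\int_0^\infty(\tau^{-1/4}+\tau^{-1/2})e^{(1+\eps-\mu)\tau}\,d\tau\le Ce^{\mu t}\qquad\text{for }t\le0.
\end{equation}

Therefore $b(t)\equiv K\int_{-\infty}^t\|u(\tau)\|_\infty^\delta\,d\tau$ is finite and tends to zero as $t\to-\infty$. By \eqref{kpp}, $u$ is a subsolution and $e^{b}u$ is a supersolution of $w_t=Lw$. Hence
\begin{equation}\label{sandwich}
u(t)\le e^{(t-s)L}u(s)\le e^{b(t)}u(t)\qquad\text{for all }s<t.
\end{equation}
Let $\kappa(s)\equiv e^{-\lambda s}\|\psi\|_2^{-2}\int u(s)\psi\,dx>0$. Integrating \eqref{sandwich} against $\psi$ gives $\kappa(t)\le\kappa(s)\le e^{b(t)}\kappa(t)$, so $\kappa(s)$ has a limit $\kappa_0\in(0,\infty)$ as $s\to-\infty$. The spectral theorem, \eqref{norms} and $\mu>\lambda'$ yield
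\[
\big\|e^{(t-s)L}u(s)-\kappa(s)e^{\lambda t}\psi\big\|_2\le e^{\lambda'(t-s)}\|u(s)\|_2\to0\qquad\text{as }s\to-\infty.
\]
Thus \eqref{sandwich} becomes $u(t)\le\kappa_0e^{\lambda t}\psi\le e^{b(t)}u(t)$ in the limit. A time shift makes $\kappa_0=1$, and \eqref{bump} follows.\hfill$\qed$

\medskip
The proof of Theorem~\ref{T1} is now complete.

\section{Fronts for $\lambda<2$: The proof of Theorem~\ref{T2}}\label{S3}

The bump-like solution was constructed in Section~\ref{S2}. For the fronts we use the sub- and supersolutions of \cite{NRRZ}. Let $a=1$ outside $[-M,M]$. For $\rho>k$, let $\phi_\rho$ solve $L\phi_\rho=(1+\rho^2)\phi_\rho$ with $\phi_\rho=e^{-\rho x}$ for $x\ge M$. Differentiating the Wronskian of $\phi_\rho$ and $\psi$ shows that
\[
\Big(\frac{\phi_\rho}{\psi}\Big)'(x)=-\frac{\rho^2-k^2}{\psi(x)^2}\int_x^\infty\phi_\rho\psi\,dy.
\]
So $\phi_\rho$ cannot have a largest zero, and $\phi_\rho/\psi$ is positive and decreasing on $\R$. For $x\le-M$, the function $\phi_\rho$ is a combination of $e^{\pm\rho x}$ and $\psi$ is a multiple of $e^{kx}$, so the coefficient of $e^{-\rho x}$ must be positive. Hence $\phi_\rho\asymp e^{-\rho x}$ on $\R$, meaning that the ratio lies between two positive constants.

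Write $c=r+1/r$ with $r\in(k,1)$, fix $p\in(1,1+\delta]$ with $pr<1$, and put
\[
\xi\equiv x-ct,\qquad V\equiv e^{rct}\phi_r\asymp e^{-r\xi},\qquad Z\equiv e^{prct}\phi_{pr}\asymp V^p,\qquad w\equiv V-AZ.
\]
Then $V_t=LV$ and $Z_t-LZ=(p-1)(1-pr^2)Z$. If $A$ is large, then on the set $\{w>0\}$ we have $V<1$ and
\[
w_t-Lw\le-KV^p\le-Kw^{1+\delta}.
\]
So $w_+$ is a subsolution of \eqref{pde} lying below the supersolution $\min\{V,1\}$. The solutions equal to $w_+$ at time $-n$ converge along a subsequence to an entire solution $u$ with $w_+\le u\le V$. In particular, $u\to0$ as $\xi\to+\infty$, uniformly in $t$.

Since $p>1$, there are $\xi_0\in\R$ and a small $\eta>0$ such that $u\ge w_+\ge\eta\chi(\xi-\xi_0)$ on $\R^2$. Let $P$ solve $P_t=P_{xx}+g(P)$ with $P(0,\cdot)=\eta\chi$. By \eqref{unif}, the argument for \eqref{local} shows that $P(s,0)\to1$ as $s\to\infty$. Given $(t,x)$ with $\xi<\xi_0$, let $s\equiv(\xi_0-\xi)/c$. Then $u(t-s,\cdot)\ge\eta\chi(\cdot-x)$, so $u(t,x)\ge P(s,0)$. Thus $u\to1$ as $\xi\to-\infty$, uniformly in $t$, and $u$ is the desired front.\hfill$\qed$

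\medskip
{\it Remark.} To see that \eqref{unif} cannot be omitted, take any Lipschitz $a$ satisfying \eqref{coef} and
\[
f(x,u)=a(x)\Big[(1-e^{-|x|})\min\{u,(\tfrac12-u)_+\}+e^{-|x|}u(1-u)\Big].
\]
Then \eqref{kpp} holds. Suppose that $u$ is a front with global mean speed $c>0$. The function $y\equiv(u-\frac12)_+$ satisfies $y_t\le y_{xx}+a_+e^{-|x|}$ weakly, and $y(t,\cdot)\le\frac12\mathbf 1_{(-\infty,X(t)]}$. Since $X(t)\to\infty$, Duhamel's formula gives $\limsup_{t\to\infty}u(t+s,X(t))\le3/4$ for each $s>0$. But bounded width and $c>0$ force $u(t+s,X(t))>9/10$ for all $t$ once $s$ is large, a contradiction.

\section{No fronts faster than $\lambda/\sqrt{\lambda-1}$: The proof of Theorem~\ref{T3}}\label{S4}

Suppose that $u$ is a front with speed $c>\lambda/k$, and fix $c_1\in(\lambda/k,c)$. We will verify the hypotheses of Lemma~\ref{L2}. This makes $u$ bump-like, which is a contradiction. Since $X(t)/t\to c$ as $t\to-\infty$ and $u$ has bounded width,
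\begin{equation}\label{cone}
\sup_{|x|\le c_1|t|}u(t,x)\to0\qquad\text{as }t\to-\infty.
\end{equation}

Let $\beta\in(0,1]$ be so close to $1$ that $\gamma_\beta\equiv1+\beta^2k^2<\beta kc_1$, and let $m_\beta(t)\equiv\int u\psi^\beta\,dx$. We have $L\psi^\beta=q_\beta\psi^\beta$ with $q_\beta\equiv\beta\lambda+(1-\beta)(a-\beta h^2)$, so
\[
m_\beta'\ge\int(q_\beta-Ku^\delta)\,u\psi^\beta\,dx.
\]
Here $q_1=\gamma_1=\lambda$, and $q_\beta\to\gamma_\beta$ as $|x|\to\infty$ by \eqref{psi}. Also by \eqref{psi}, the integral of $\psi^\beta$ over $\{|x|>c_1|t|\}$ is $O(e^{\gamma_\beta t})$.

First take $\beta=1$ and $\nu<\lambda$. By \eqref{cone}, we have $m_1'\ge\nu m_1-Ce^{\lambda t}$ for $t\ll-1$. Thus $(e^{-\nu t}m_1)'$ is bounded below by a function integrable near $-\infty$, and $m_1=O(e^{\nu t})$. This is \eqref{mass}.

Now fix $\beta<1$ as above and let $\nu<\gamma_\beta$. For $t\ll-1$, we have $q_\beta-Ku^\delta\ge\nu$ on $\{|x|\le c_1|t|\}$ outside a fixed bounded interval, on which $\psi^\beta\le C\psi$. Since $\gamma_\beta<\lambda$, we obtain from \eqref{mass} that
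\[
m_\beta'\ge\nu m_\beta-Cm_1-Ce^{\gamma_\beta t}\ge\nu m_\beta-Ce^{\gamma_\beta t},
\]
and again $m_\beta=O(e^{\nu t})$.

Finally, choose $\rho$ with $k(1+\beta)/2<\rho<k\sqrt{(1+\beta^2)/2}$. Then \eqref{psi} and the Cauchy-Schwarz inequality give
\[
\int ue^{-\rho|x|}\,dx\le C\int u\psi^{(1+\beta)/2}\,dx\le C\sqrt{m_1m_\beta}=O(e^{\nu t})
\]
for every $\nu<(\lambda+\gamma_\beta)/2=1+k^2(1+\beta^2)/2$. The last number exceeds $1+\rho^2$, so \eqref{tail} holds.\hfill$\qed$

\end{document}
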